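# Quasi-Static Multiple-Antenna Fading Channels: The Maximal Code Size up to o(1) Nats

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines the logarithm of the maximal code size of quasi-static multiple-input multiple-output (MIMO) fading channels up to a vanishing term. The result holds for all numbers of antennas and all error probabilities, with channel state information (CSI) at the transmitter, the receiver, both, or neither. The fading density is assumed to be smooth, positive, and rapidly decreasing. The converse rests on a strengthening of the meta-converse by Euler's constant. The constant term shows that optimal codes also convey information through small variations of their Gram matrices. With CSI at the transmitter only, this contribution is the value of a finite-dimensional dirty-tape problem.

## I. Introduction

A packet shorter than the coherence time of a wireless link sees a single realization of the fading matrix. Consider such a quasi-static channel with $t$ transmit and $r$ receive antennas. Let $M^*(n,\epsilon)$ be the largest size of a code with blocklength $n$ and error probability $\epsilon$. Yang, Durisi, Koch, and Polyanskiy [1, Ths. 3 and 9] proved that

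$$\log M^*(n,\epsilon)=nC_\epsilon+O(\log n)\tag{1}$$

where $C_\epsilon$ is the outage capacity, whether or not CSI is available at the transmitter (CSIT) or at the receiver (CSIR). With CSIT, for instance, their bounds place the remainder between $-(1+rt)\log n$ and $(1+\min\{t,r\}/2)\log n$, up to constants. The entire benefit of CSIR is hidden in this remainder.

*Previous results:* For the AWGN channel, the logarithmic term is $\frac12\log n$ [2], [3]. Moulin [4] bracketed the constant term of discrete memoryless channels. Taricco [5] showed that random spherical codes come within Euler's constant $\gamma_{\rm E}$ of Shannon's cone-packing converse [6], and left that gap open. For quasi-static channels, we know of no published determination of even the logarithmic term.

*Contributions:* We replace $O(\log n)$ in (1) by $o(1)$ in all four CSI scenarios (Theorems 3–5).

- With CSIT, with or without CSIR, the expansion is $nC_\epsilon+\frac12\log n+b+o(1)$, and we identify $b$ in both cases.
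- With no CSI, it is $nC_\epsilon+\frac{1-d}2\log n+b+o(1)$, and we identify $d$ and $b$.
- With CSIR only, it is given by a finite-dimensional capacity problem. When the outage-optimal covariance is unique, positive definite, and nondegenerate, this reduces to $nC_\epsilon+\frac12\log n+b+o(1)$ with $b$ explicit.

The three theorems make no assumption on the outage-optimal covariances, which are unknown in general.

*Proof techniques:* The converse uses Royen's Gaussian correlation inequality [7] through a doubling argument. Its extension to centered sets is due to Nakamura and Tsuji [8]. Mulgund [9] combined such an inequality with exponential tilting to prove the weak simplex conjecture. We also use a variational posterior as in [12], the entropic Kneser–Poulsen theorem of Aishwarya and Li [10], and the lattice strategies of Erez, Shamai, and Zamir [11]. The penalty of $\frac12\log n$ per unknown parameter is familiar from [13].

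*Notation:* $\|\cdot\|$ is the Frobenius norm, and Hermitian matrices carry the corresponding Euclidean volume. The letters $c$ and $K$ denote small and large positive constants that may change between occurrences. We put $\ell=e^{\sqrt{\log n}}$ and write $\tilde O(x)$ for $O(\ell^Kx)$. An event is *overwhelming* if it fails with probability smaller than every power of $1/n$. The variables $E_1,E_2$ are independent unit exponentials, $h$ is differential entropy, and $\varphi(\cdot;V)$ is the $\mathcal N(0,V)$ density. Quadratic forms are identified with symmetric operators.

## II. System Model

The channel is

$$Y=Z+W,\qquad Z=XH$$

where $X\in\mathbb C^{n\times t}$ satisfies $\|X\|^2\le n\rho$, $H\in\mathbb C^{t\times r}$, and $W$ has i.i.d. $\mathcal{CN}(0,1)$ entries. We write $p(y|Z)=\pi^{-nr}e^{-\|y-Z\|^2}$. The receiver's side information $H_{\rm r}$ equals $H$ with CSIR and is constant otherwise.

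As in [1, Defs. 1–4], every message must have error probability at most $\epsilon\in(0,1)$, averaged over $H$ and $W$. The maximal code sizes are $M^*_{\rm no}$, $M^*_{\rm rx}$, $M^*_{\rm tx}$, and $M^*_{\rm rt}$. An encoder with CSIT may be randomized, since for a fixed decoder its randomness can be optimized for each message and each $H$.

**Assumption.** The pdf $f$ of $H$ is positive and smooth, and all its derivatives, including $f$ itself, decay faster than any polynomial.

This is stronger than the assumptions in [1]. It covers Rayleigh and Rician fading with arbitrary nonsingular correlation.

## III. Outage Quantities and Preview

For an $r\times r$ matrix $P\succeq0$ with eigenvalues $s_1\ge\dots\ge s_r$, let $\Sigma=I+P$ and

$$C=\log\det\Sigma,\quad A=\operatorname{tr}(\Sigma^{-1}P),\quad V=\operatorname{tr}(I-\Sigma^{-2}),\quad v=\sum_a\frac{2s_a}{1+2s_a}.$$

Matrix entries refer to an eigenbasis of $P$. The positive semidefinite matrices of rank $k$ form a manifold of dimension $d_k=2kr-k^2$.

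Without CSIT, an input covariance $Q$ gives $P=H^{\mathsf H}QH$. With CSIT, water-filling gives $P^*=(\nu H^{\mathsf H}H-I)^+$, where $\nu$ is the water level. In either case, $F$ is the cdf of $C$, and a subscript $Q$ indicates dependence on $Q$.

The outage capacity is $F^{-1}(\epsilon)$ with CSIT. Without CSIT it is the maximum of $R(Q)=F_Q^{-1}(\epsilon)$ over $\operatorname{tr}Q\le\rho$. We denote the relevant outage capacity by $R$, write $F'=F'(R)$, and let $\mathbb E_\partial=\mathbb E[\,\cdot\,|C=R]$. Define

$$\beta=\frac1{2F'}\frac{d}{dx}\Big(F'(x)\,\mathbb E[V|C=x]\Big)\Big|_{x=R},\qquad b_0=\tfrac12\mathbb E_\partial A^2-rR-\beta-\gamma_{\rm E},$$

$$u_1=\tfrac12\log\Big(v\prod_{a,b}(1+s_a+s_b)\Big).$$

The output Gram matrix fluctuates according to the following *Gaussian model*. Let $U$ and $N$ be independent centered Gaussian Hermitian matrices. Their entries are independent up to symmetry and circular off the diagonal, with $\mathbb E|U_{ab}|^2=s_a+s_b$ and $\mathbb E|N_{ab}|^2=1$. Put

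$$\Xi=U+N,\qquad T=\operatorname{tr}N,\qquad L=\operatorname{tr}(\Sigma^{-1}\Xi)-T.\tag{2}$$

Then $\operatorname{Var}L=V$ and $\operatorname{Var}(T|\Xi)=v$. Let $\varphi_P$ be the density of $(\Xi,T)$. The channel $\delta\mapsto(\delta+\Xi,T)$ has Fisher form

$$\mathcal J_P(\delta)=\sum_{a,b}\frac{|\delta_{ab}|^2}{1+s_a+s_b}+\frac1v\Big(\sum_a\frac{\delta_{aa}}{1+2s_a}\Big)^2.$$

For a possibly random Fisher form $\mathcal J$ and a positive definite cost form $\mathcal B$, let

$$\Gamma(\mathcal J,\mathcal B)=\max_{\mathsf K\succeq0}\Big\{\tfrac12\mathbb E\log\det(I+\mathsf K\mathcal J)-\tfrac12\operatorname{tr}(\mathsf K\mathcal B)\Big\}.$$

Let $\mathsf K$ be the maximizer. Let $D(\delta)$ be the mean divergence between the outputs for the inputs $\delta$ and $\mathcal N(0,\mathsf K)$. With $\mathcal A=\mathbb E[\mathcal J(I+\mathsf K\mathcal J)^{-1}]$,

$$2D(\delta)=\mathbb E\log\det(I+\mathsf K\mathcal J)+\mathcal A(\delta)-\operatorname{tr}(\mathsf K\mathcal A).$$

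The optimality conditions $\mathcal A\preceq\mathcal B$ and $(\mathcal B-\mathcal A)\mathsf K=0$ therefore give

$$D(\delta)-\tfrac12\mathcal B(\delta)\le\Gamma(\mathcal J,\mathcal B),\quad\text{with equality on the range of }\mathsf K.\tag{3}$$

## IV. Achievability and Converse Bounds

Given $Z$, let $P=Z^{\mathsf H}Z/n$, $S=Y^{\mathsf H}Y/n$, and $z=\sqrt n(C-R)$. We also use (2) for the actual noise, with

$$U=(Z^{\mathsf H}W+W^{\mathsf H}Z)/\sqrt n,\qquad N=(W^{\mathsf H}W-nI)/\sqrt n.$$

Then $S=\Sigma+\Xi/\sqrt n$, and $\Lambda=nC+\sqrt nL$ is the usual Gaussian information density.

Let $a_n(S)\,dS$ be the image of Lebesgue measure under $y\mapsto y^{\mathsf H}y/n$. By Stirling's formula,

$$a_n(S)=(\pi e)^{nr}(n/2\pi)^{r^2/2}(\det S)^{n-r}(1+O(1/n)).$$

Hence $\Lambda'=\log[a_n(S)p(Y|Z)]$ overwhelmingly satisfies

$$\Lambda'=\Lambda-\tfrac12\operatorname{tr}\big[(\Sigma^{-1}\Xi)^2\big]-rC+\tfrac{r^2}2\log\tfrac n{2\pi}+\tilde O(n^{-1/2}).\tag{4}$$

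The Gaussian-model density of $(S,\Lambda)$ at $\Lambda=nR$ is

$$g_P(S)=n^{(r^2-1)/2}\varphi_P\big(\Xi,\ \operatorname{tr}(\Sigma^{-1}\Xi)+z\big),\qquad\Xi=\sqrt n(S-\Sigma).$$

It is at most $n^K$ and integrates to $\varphi(z;V)/\sqrt n$. Fix $K_0=r^2+3$.

### A. Achievability

We use independent codewords $X=\sqrt n\,\Phi B(H,\omega)$. Here $\Phi$ is a uniform $n\times t$ isometry, $\omega$ is an independent seed, and $\|B\|^2\le\rho$. Without CSIT, $B$ depends on $\omega$ only.

Given weights $\chi(H,\omega)\in[n^{-K},K]$, the decoder maximizes $\tilde p(y)=\mathbb E[\chi\,p(y|Z)\mid\Phi,\omega,H_{\rm r}]$. Let

$$J=\log\frac{p(Y|Z)}{\tilde p(Y)},\qquad g(S,H_{\rm r})=\mathbb E[\chi\,g_P(S)\mid H_{\rm r}]$$

where $S$ is held fixed in the last expectation.

**Theorem 1.** Let $\log M=nR+O(\log n)$ and $\varepsilon_0>0$. Suppose that, for $\omega$ in a set of probability $1-o(1)$,

$$\mathbb P\big[\Lambda'-J-\log(g+n^{-K_0})\le\log(M/E_1)+\varepsilon_0\,\big|\,\omega\big]\le\epsilon-n^{-3/2}.\tag{5}$$

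Then $M^*\ge(1-o(1))M$.

*Proof:* See Appendix I.

### B. Converse

Let $\eta=n^{-1/8}$, $\tilde E=e^{2\eta}(E_1+3\eta)$, and $\Upsilon=E_2-\log\tilde E$. Then $\mathbb E\Upsilon\to1+\gamma_{\rm E}$. The ordinary meta-converse [2] corresponds to $\Upsilon=E_2$.

**Theorem 2.** Consider a code with $\log M\ge cn$. Let $g\ge0$ satisfy $\mathbb E\int g(S,H_{\rm r})\,dS\le(1+o(1))/n$. For each message $j$, choose $\kappa_j\in[1/K,K]$ and a function $\hat J_j(H,y)$ with $\mathbb E[e^{\hat J_j(H,y)}|H_{\rm r}]\le1$ for all $y$. Then some message $j$ satisfies

$$\mathbb P_j\big[\Lambda'-\hat J_j-\log(\kappa_jg+n^{-K_0})\le\log M+\Upsilon\big]\le\epsilon+\frac{\kappa_j+o(1)}n.\tag{6}$$

*Proof:* See Appendix II.

## V. CSI Available at the Transmitter

Let $P=P^*$ and $k=\operatorname{rank}P$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $H^{\mathsf H}H$, so that $s_a=(\nu\lambda_a-1)^+$. Work in an eigenbasis of $H^{\mathsf H}H$.

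Let $\mathcal T=\{\delta:\delta_{ab}=0\text{ for }a,b>k\}$ be the tangent space at $P$ of the rank-$k$ matrices. Let $\mathcal T_0\subset\mathcal T$ be defined by $\operatorname{tr}(\Sigma^{-1}\delta)=0$. The transmitter can perturb $P$ along

$$\mathcal V_H=\{\delta\in\mathcal T_0:\ \delta_{ab}=0\text{ if }\max\{a,b\}>\min\{t,r\}\}$$

at a cost described by

$$\mathcal B_H(\delta)=\operatorname{tr}\big[(\Sigma^{-1}\delta)^2\big]+2\sum_{a\le k<b\le\min\{t,r\}}\Big(\frac1{\nu\lambda_b}-1\Big)\frac{|\delta_{ab}|^2}{s_a}.$$

Let $\Gamma_{\rm rt}(H)=\Gamma(\mathcal J_P,\mathcal B_H)$ on $\mathcal V_H$. It equals $\frac12\sum(\log x-1+1/x)$, summed over the eigenvalues $x>1$ of $\mathcal B_H^{-1}\mathcal J_P$.

Without CSIR, $P$ acts as interference known only to the transmitter. Let $U_0$ be distributed as $U$ conditioned on $\operatorname{tr}(\Sigma^{-1}U)=0$, and define

$$\Gamma_{\rm tx}(P)=\sup\Big\{\log\operatorname{vol}\mathcal C-h(\theta+\delta+U_0)-\tfrac12\mathbb E\mathcal B_H(\delta)\Big\}.\tag{7}$$

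Here $\theta$ is uniform on a parallelepiped $\mathcal C\subset\mathcal T_0$, $H$ has its conditional law given $P^*=P$, and $\theta,H,U_0$ are independent. The supremum is over $\mathcal C$ and over bounded, possibly randomized, choices $\delta=\delta(\theta,H)\in\mathcal V_H$. This is a dirty-tape problem with strong interference [11], in Lagrangian form.

Taking $\delta=0$ gives $\Gamma_{\rm tx}\ge0$. The inequality $h(\theta+\delta+U_0)\ge h(\theta)-h(\delta+U_0)+h(U_0)$ gives $\Gamma_{\rm tx}\le K(1+|\log s_k|)$.

Finally, let $x_a$ be $(1+s_a)^{-2}$ minus its average over $a\le k$, and put

$$u_0=\frac1{2V}\sum_{a\le k}x_a^2,\qquad u_2=\tfrac12\log\Big(k\prod_{\min\{a,b\}\le k}(s_a+s_b)\Big).$$

**Theorem 3.** With $R$ the water-filling outage capacity,

$$\log M^*_{\rm rt}=nR+\tfrac12\log(2\pi en)+b_0+\mathbb E_\partial[u_0+u_1+\Gamma_{\rm rt}]+o(1),\tag{8}$$

$$\log M^*_{\rm tx}=nR+\tfrac12\log(2\pi en)+b_0+\mathbb E_\partial[u_0+u_2+\Gamma_{\rm tx}]+o(1).\tag{9}$$

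*Proof:* See Appendices III–V.

*Remark 1:* For $t=1$, we have $u_0=\Gamma_{\rm rt}=\Gamma_{\rm tx}=0$. CSIR is then worth $-(r-1)\log(1-e^{-R})$ nats in the presence of CSIT.

## VI. CSI Not Available at the Transmitter

### A. No CSI

Let $k$ be the smallest rank of a maximizer of $R(Q)$, and let $\mathcal Q_*$ be the set of maximizers of that rank. Put $m=\min\{k,r\}$ and $d=2km-m^2$.

For $Q=B^{\mathsf H}B$ of rank $k$ with $B\in\mathbb C^{k\times t}$, let $f_Q$ be the density of $G=BH$. Let $\phi_Q$ be the density of $P=G^{\mathsf H}G$ on the manifold of rank-$m$ matrices. Define

$$b_1(Q)=\tfrac12\log m-kr\log2+\mathbb E_\partial\log\frac{f_Q(G)}{\phi_Q(P)}.$$

**Theorem 4.** Let $\mu_Q$ be the law of $P$ given $C=R$. Then

$$\log M^*_{\rm no}=nR+\tfrac12\log(2\pi en)-\tfrac d2\log\tfrac n{2\pi e}+\max_\varpi\big\{\mathbb E[b_0(Q)+b_1(Q)]+I(Q;P)\big\}+o(1)\tag{10}$$

where $Q\sim\varpi$ is supported on $\mathcal Q_*$ and $P\sim\mu_Q$ given $Q$.

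*Proof:* See Appendix VI.

### B. CSI at the Receiver

Let $b(Q)=b_0(Q)+\mathbb E_\partial u_1$.

**Theorem 5.** Let $\mu_Q$ now be the law of $(H,S)$ with density proportional to $f(H)g_{H^{\mathsf H}QH}(S)$. Then

$$\log M^*_{\rm rx}=\tfrac12\log(2\pi en)+\max_\varpi\big\{\mathbb E[nR(Q)+b(Q)]+I(Q;H,S)\big\}+o(1)\tag{11}$$

where $Q\sim\varpi$ is supported on $\{Q\succeq0:\rho/2\le\operatorname{tr}Q\le\rho\}$ and $(H,S)\sim\mu_Q$ given $Q$.

**Corollary 6.** Suppose that $R(\cdot)$ has a unique maximizer $Q^*\succ0$, with Hessian $-\mathcal B$ negative definite on the traceless matrices. On these matrices, let $\mathcal J(\mathsf D)=\mathcal J_P(H^{\mathsf H}\mathsf DH)$, where $P=H^{\mathsf H}Q^*H$ and $H$ is conditioned on $C=R$. Then

$$\log M^*_{\rm rx}=nR+\tfrac12\log(2\pi en)+b(Q^*)+\Gamma(\mathcal J,\mathcal B)+o(1).\tag{12}$$

*Proof of Theorem 5 and Corollary 6:* See Appendix VII.

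## VII. Conclusion

We determined the maximal code size of smooth quasi-static MIMO channels within a factor $1+o(1)$ in all four CSI scenarios. Two of the answers are variational. We have no closed form for (7) in general, and (11) retains $n$ as a parameter outside the setting of Corollary 6. Fading densities that are rough or have zeros are not covered.

## Appendix I: Proof of Theorem 1

*1) Local limit estimates:* Let $G=BH$, $W_1=\Phi^{\mathsf H}W$, and $\hat G=\Phi^{\mathsf H}Y/\sqrt n=G+W_1/\sqrt n$. The matrix $S-\hat G^{\mathsf H}\hat G$ is a normalized Wishart matrix independent of $W_1$. Call its density $\mathsf w$.

By Stirling's formula, $N-W_1^{\mathsf H}W_1/\sqrt n$ has the standard Gaussian density times $1+\tilde O(n^{-1/2})$ at points of norm $\tilde O(1)$. Beyond norm $\log n$, its density and mass are smaller than every power of $1/n$. Thus $(W_1,N)$ follows the Gaussian model with this relative accuracy.

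If $\Xi'=\sqrt n(S-\Sigma')=\tilde O(1)$ for some $P'$, then

$$\operatorname{tr}(\Sigma'^{-1}\Xi')+z'=\sqrt n(\log\det S-R)+\tilde O(n^{-1/2}).$$

Therefore, on $\{|\Lambda-nR|\le n^{1/4}\}$, overwhelmingly and for all $P'$,

$$g_{P'}(S)=(1+\tilde O(n^{-1/4}))\,n^{(r^2-1)/2}\varphi_{P'}(\Xi',T)\tag{13}$$

up to an additive term smaller than every power of $1/n$.

*2) The pairwise error probability:* The decoder maximizes $\mathfrak m=n\|\hat G\|^2+\log\varrho_\omega(\hat G)$, where $\varrho_\omega$ is the $\chi$-weighted density of $\hat G$ given $(\omega,H_{\rm r})$. This is a Gaussian mixture, so Jensen's inequality gives

$$\|\nabla\log\varrho_\omega\|^2\le4n\log(Kn^{tr}/\varrho_\omega).$$

Since $\|\hat G\|\le n$ overwhelmingly, a volume bound gives $|\log\varrho_\omega(\hat G)|\le K\log n$ except with probability $O(n^{-3})$. Outside this exception, $|J|\le K\log^2n$ overwhelmingly.

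Let $\mathrm p$ be the probability that an independent codeword has metric $\mathfrak m'\ge\mathfrak m$. A change of measure gives

$$e^{\Lambda'-J}\mathrm p=\mathbb E_{\omega'}\int\varrho_{\omega'}(G')\,\mathsf w(S-G'^{\mathsf H}G')\,e^{\mathfrak m-\mathfrak m'}1\{\mathfrak m'\ge\mathfrak m\}\,dG'.\tag{14}$$

The right-hand side is at most $n^K$.

Suppose that $|\Lambda-nR|\le\log^4n$. Integrate along rays, using the variable $x=n\|G'\|^2$. Points where $\varrho_{\omega'}$ or $\mathsf w$ is below $n^{-K}$, and points with $|x-n\|\hat G\|^2|>K'\log n$, together contribute at most $n^{-K_0-1}$ for suitable $K,K'$. Near all other points, the logarithms of $\varrho_{\omega'}$, $\mathsf w$, and the polar Jacobian have $x$-derivatives $\tilde O(n^{-1/2})$.

The last two factors in (14) therefore integrate to at most $1+o(1)$ along each ray. What remains is the weighted density of $(S,n\|\hat G\|^2)$ at the observed point. By Step 1 and (13), we obtain

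$$e^{\Lambda'-J}\mathrm p\le(1+o(1))(g+n^{-K_0}).$$

If $\Lambda>nR+\log^4n$, then $M\mathrm p\le n^{-3}$. If $\Lambda<nR-\log^4n$, the event in (5) occurs overwhelmingly. Since $(1-\mathrm p)^{M-1}\ge\mathbb P[E_1>M\mathrm p\mid\mathrm p]-1/M$, the ensemble error probability given $\omega$ is at most the left-hand side of (5) plus $O(n^{-3})$. This remains true if we count $\|G\|^2<R/2$ as an error.

*3) Maximal error:* The density of $\Phi_j^{\mathsf H}\Phi_1$ at $\mathsf M$ is at most $n^K\det(I-\mathsf M^{\mathsf H}\mathsf M)^{n-2t}$. Hence, for small $c$, all these matrices with $j\ne1$ overwhelmingly have operator norm at most $1-c$.

For such a codebook, consider the event $\|\Phi_1^{\mathsf H}Y\|>\|\Phi_j^{\mathsf H}Y\|+2\log n$. It holds overwhelmingly when message 1 is sent and $\|G\|^2\ge R/2$. It fails overwhelmingly when $j$ is sent. Since $\chi\in[n^{-K},K]$, a change of measure shows that the probability that $\|G\|^2\ge R/2$ and codeword $j$ beats codeword 1 is smaller than every power of $1/n$.

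Deleting codeword $j$ raises the success probability of message 1 by some $I_j\ge0$, and $\sum I_j\le1$. By the Efron–Stein inequality, the variance of this success probability given codeword 1 is at most $\mathbb E\sum I_j^2\le\mathbb E\max I_j=O(n^{-5})$. Thus a fraction $1-o(1)$ of the messages meets the error constraint on average, and we keep those. ∎

## Appendix II: Proof of Theorem 2

**Lemma 7.** Let $\gamma$ be a standard Gaussian measure, and let $\mathcal K_1,\dots,\mathcal K_M$ be convex sets with $p_j=1-\gamma(\mathcal K_j)\le1/48$. Then

$$\gamma\Big(\bigcap_j\mathcal K_j\Big)\ge\prod_j(1-p_j-4p_j^{3/2}).$$

*Proof:* Let $\mathsf h_j=1_{\mathcal K_j}$, and let $\xi_j$ minimize $\int\mathsf h_je^{\langle\xi,y\rangle}d\gamma$, with minimum $a_j$. The inequality $e^x\ge1+x+(x^+)^2/2$ and Hölder's inequality bound this integral below by

$$1-p_j-3^{1/4}p_j^{3/4}\|\xi\|+\|\xi\|^2/8.$$

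Hence the minimum exists and $a_j\ge1-p_j-4p_j^{3/2}$. The probability law $a_j^{-1}\mathsf h_je^{\langle\xi_j,y\rangle}\gamma$ is centered and has a bounded density.

Define

$$\mathsf T\mathsf h(x)=\int\mathsf h\Big(\frac{x+y}{\sqrt2}\Big)\mathsf h\Big(\frac{x-y}{\sqrt2}\Big)d\gamma(y).$$

This operator preserves log-concavity by Prékopa's theorem, and its integrand is even in $y$. Royen's inequality [7] states that symmetric convex sets are positively correlated under $\gamma$. The same therefore holds for even log-concave functions. It follows that $(\int\prod\mathsf h_j\,d\gamma)^2\ge\int\prod\mathsf T\mathsf h_j\,d\gamma$. Iterating $i$ times gives, with $q=2^i$,

$$\gamma\Big(\bigcap_j\mathcal K_j\Big)^q\ge\prod_ja_j^q\int e^{-\sqrt q\langle\sum\xi_j,x\rangle}\prod_j\varrho_{j,q}(x)\,d\gamma(x).$$

Here $\varrho_{j,q}$ is the density, relative to $\gamma$, of a normalized sum of $q$ samples from the $j$th tilted law. By the local central limit theorem it has a positive limit. Restrict the integral to $\langle\sum\xi_j,x\rangle\le0$, apply Fatou's lemma, and take $q$th roots. ∎

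**Lemma 8.** Fix $c>0$. Let $\mathsf f_1,\dots,\mathsf f_M$ be positive functions on $\mathbb C^{n\times r}$ whose logarithms are convex and $n^{9/8}$-Lipschitz. Evaluate them at a uniform isometry $\Psi$. Put $\bar{\mathsf f}=\sum\mathbb E\mathsf f_j$ and $\tau_0=n^{-3}\bar{\mathsf f}+e^{cn}\max\mathbb E\mathsf f_j$. For $n\ge n_0(c,r)$ and all $q>0$,

$$\mathbb E\max_j\mathsf f_j\le q+2\tau_0+\sum_j\mathbb E(\mathsf f_j-q/\tilde E)^+.$$

*Proof:* Let $\lambda(\tau)=\sum\mathbb P[\mathsf f_j>\tau]$ and $\varepsilon=e^{-n^{1/9}}$. We first show that, for $\tau\ge\tau_0$,

$$\mathbb P[\max_j\mathsf f_j>\tau]\le1-\exp\big(-e^\eta\lambda(e^{-2\eta}\tau)\big)+Kn^3\sqrt\varepsilon\,1\{\tau\le n^3\bar{\mathsf f}\}.\tag{15}$$

For $\tau>n^3\bar{\mathsf f}$, this follows from the union bound, because $\lambda(\tau)\le n^{-3}$.

Otherwise, let $G_0,G_1$ be independent $n\times r$ matrices with $\mathcal{CN}(0,1/n)$ entries, and let $\vartheta=n^{-7/8}$. Realize $\Psi=G(G^{\mathsf H}G)^{-1/2}$ with $G=\sqrt{1-\vartheta}\,G_0+\sqrt\vartheta\,G_1$. Write

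$$G^{\mathsf H}G=\mathsf M_0+\mathsf M_1+\vartheta(G_1^{\mathsf H}G_1-I)$$

where $\mathsf M_0=(1-\vartheta)G_0^{\mathsf H}G_0+\vartheta I$ and $\mathsf M_1$ is linear in $G_1$. Let $\mathsf M_1'$ be the derivative of $\mathsf M\mapsto\mathsf M^{-1/2}$ at $\mathsf M_0$ in the direction $\mathsf M_1$. Then

$$\hat\Psi=G\mathsf M_0^{-1/2}+\sqrt{1-\vartheta}\,G_0\mathsf M_1'$$

is affine in $G_1$.

On the event $\mathcal G=\{\|G_0^{\mathsf H}G_0-I\|\le1/2\}$, which fails with exponentially small probability,

$$\|\hat\Psi-\Psi\|\le K\vartheta\big(\|G_1^{\mathsf H}G_1-I\|+\|G_0^{\mathsf H}G_1\|\big).$$

This is Taylor's theorem when $\sqrt\vartheta\|G_1\|$ is small, and the triangle inequality otherwise. The sum in parentheses is subexponential at scale $n^{-1/2}$. So $\zeta=n^{9/8}\|\hat\Psi-\Psi\|$ satisfies $\mathbb E[e^\zeta;\mathcal G,\zeta>\eta]\le\varepsilon$. Moreover, $(1_{\mathcal G},\zeta)$ is invariant under simultaneous left rotation of $G_0$ and $G_1$, and is therefore independent of $\Psi$.

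Given $G_0$, the sets $\mathcal K_j=\{G_1:\mathsf f_j(\hat\Psi)\le e^{-\eta}\tau\}$ are convex. Their complements have probability at most $p_j'+p_j''$, where

$$p_j'=\mathbb P[\mathsf f_j(\Psi)>e^{-2\eta}\tau\mid G_0],\qquad p_j''=\mathbb P[\mathsf f_j(\Psi)e^\zeta>e^{-\eta}\tau,\ \zeta>\eta\mid G_0].$$

Markov's inequality gives

$$\mathbb E\Big[1_{\mathcal G}\sum p_j''\Big]\le2n^3\varepsilon,\qquad\mathbb E\sum p_j'\le2n^3,\qquad\mathbb Ep_j'\le2e^{-cn}.$$

Gaussian hypercontractivity [14] gives $\mathbb Ep_j'^2\le(\mathbb Ep_j')^{2/(2-\vartheta)}\le\varepsilon\,\mathbb Ep_j'$. Thus, except with probability $Kn^3\sqrt\varepsilon$, we have $\sum p_j''\le\sqrt\varepsilon$ and $\max p_j'\le\varepsilon^{1/4}$. Lemma 7 then yields

$$\mathbb P\Big[\bigcap\mathcal K_j\,\Big|\,G_0\Big]\ge\exp\Big(-e^\eta\sum p_j'\Big)-2\sqrt\varepsilon.$$

On $\bigcap\mathcal K_j\cap\{\zeta\le\eta\}$ we have $\max\mathsf f_j(\Psi)\le\tau$. Jensen's inequality now proves (15).

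Integrate over $\tau$. Use the bound 1 below $\tau_0$, the bound (15) up to $q/(3\eta)$, and the union bound beyond. In (15), apply the tangent inequality

$$1-e^{-x}\le e^{-y}x+1-(1+y)e^{-y},\qquad y=q/\tau.$$

The terms free of $x$ integrate to at most $q$. After rescaling $\tau$, the terms containing $\lambda$ total at most

$$\int_0^\infty\min\{1,e^{3\eta-e^{-2\eta}q/\tau}\}\lambda(\tau)\,d\tau=\int_0^\infty\mathbb P[q/\tilde E<\tau]\,\lambda(\tau)\,d\tau=\sum_j\mathbb E(\mathsf f_j-q/\tilde E)^+.\qquad∎$$

*Proof of Theorem 2:* Add $Kn^{-K_0}1\{\operatorname{tr}S\le n\}$ to $g$, which adds mass $O(n^{-3})$. Discard the events $\|H\|>n^{1/20}$ and $\|Y\|^2>n^{10/9}$, whose complements are overwhelming. Let $p_j(y|H_{\rm r})$ be the resulting output density for message $j$. Then

$$\sum_j\kappa_j^{-1}(1-\epsilon)\le\mathbb E\int\max_j\kappa_j^{-1}p_j(y|H_{\rm r})\,dy+O(Mn^{-2}).$$

On the set $y=\sqrt n\,\Psi S^{1/2}$, the function $\kappa_j^{-1}p_j$ is a mixture of exponentials of linear functions of $\Psi$, with slopes at most $n^{9/8}$. Apply Lemma 8 with $q=Mg/a_n(S)$, and integrate against $a_n(S)\,dS$. The density of $S$ is at most $n^K$, so for small $c$ the terms $\tau_0$ contribute $O(Mn^{-3})$.

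Finally, for every $x\ge0$, convexity gives

$$(p_j(y|H_{\rm r})-x)^+\le\mathbb E\big[(p(y|Z)-xe^{\hat J_j(H,y)})^+\,\big|\,H_{\rm r}\big].$$

Also, $(p-x)^+=p\,\mathbb P[E_2<\log(p/x)]$. Hence, if $\epsilon_j$ denotes the left-hand side of (6),

$$\frac1M\sum_j\kappa_j^{-1}(\epsilon_j-\epsilon)\le\frac{1+o(1)}n.\qquad∎$$

## Appendix III: Averaging over the Fading

In this appendix, $P$ is either $H^{\mathsf H}QH$ or $P^*$.

### A. Fixed Fading

The Cramér–Esseen estimate of [1, Th. 15 and App. IV-A] gives, uniformly for $R/2\le C\le2R$,

$$\mathbb P[\Lambda\le nR+x\mid H]=\int_{-\infty}^y\varphi(u;1)\,du+\frac{k_3(P)}{\sqrt n}(1-y^2)e^{-y^2/2}+O(1/n)\tag{16}$$

where $y=(x/\sqrt n-z)/\sqrt V$ and $k_3$ is smooth.

Call $\{|z|\le\log n\}$ the *layer*. Outside the layer, Bernstein's inequality shows that $\Lambda-nR$ overwhelmingly has the sign of $z$ and modulus at least $\sqrt n$.

Call $\psi(W)$ *slow* if, outside an event of probability $O(n^{-2})$,

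$$\psi(W)=\tilde O(1)\quad\text{and}\quad|\psi(e^\tau W)-\psi(W)|\le n^{-c}\ \text{ for }|\tau|\le n^{-2/3}.$$

The exceptional event is omitted from expectations. Let $\mathsf k$ be the uniform density on $[-n^{-1/4},n^{-1/4}]$. For $H$ in the layer and slow $\psi$,

$$\mathbb P[\Lambda+\psi\le nR\mid H]=\mathbb P[\Lambda\le nR\mid H]-\frac{\mathbb E[\psi\,\mathsf k(L+z)\mid H]+O(n^{-c})}{\sqrt n}.\tag{17}$$

To see this, condition on $W/\|W\|$. Overwhelmingly, $d\Lambda/d\|W\|^2=-A/r+\tilde O(n^{-1/2})$, and $A\ge c$. The window $|\Lambda-nR|\le n^{1/4}$ is thus an interval of values of the Gamma variable $\|W\|^2$, of length $O(n^{1/4})$. On it, the conditional density of $\Lambda$ is $O(n^{-1/2})$ and constant up to a factor $1+\tilde O(n^{-1/4})$. Also, $\psi$ is constant up to $n^{-c}$. Both corrections in (17) therefore equal $-\psi$ times this density, within the stated error.

A function of $(W_1,N)$ whose size and Lipschitz constant are $\tilde O(1)$ is slow. For such a function, Appendix I, Step 1 shows that the expectation in (17) is

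$$\varphi(z;V)\,\mathbb E[\psi\mid L=-z]+\tilde O(n^{-1/4})$$

computed in the Gaussian model.

### B. Random Fading

Write $H=e^\tau\Theta$ with $\|\Theta\|=1$. Since $dC/d\tau=2A$, the pair $(C,\Theta)$ has density $f(H)\|H\|^{2tr}/(2A)$. Near $C=R$, this density and $V$ are bounded and Lipschitz in $C$, uniformly in $\Theta$ and $Q$. For water-filling they are differentiable at $R$ for almost every $\Theta$. For fixed $Q$ they have uniformly bounded second derivatives.

Integrate (16) over $z$. The $k_3$ term contributes $o(1/n)$, because $\int(1-y^2)e^{-y^2/2}dy=0$. The Gaussian term minus $1\{z<0\}$ is odd in $z$, with first moment $V/2$. Hence

$$\mathbb P[\Lambda\le nR]=F(R)+\frac{F'\beta+o(1)}n.$$

In each application we call certain $H$ in the layer *good*. The other $H$ in the layer will have conditional probability $O(\ell^{-c})$. Define

$$\langle\psi\rangle=\frac{\sqrt n}{F'}\,\mathbb E[\psi\,\mathsf k(L+z);\ H\text{ good}].$$

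Suppose that $\psi$ is slow for good $H$, and that $\psi\le\log^Kn$ except with probability $O(n^{-2})$. Then, uniformly for $|x|\le\log^Kn$,

$$\mathbb P[\Lambda+\psi\le nR+x]\ge F(R)+\frac{F'}n\big(\beta+x-\langle\psi\rangle\big)-o(1/n).\tag{18}$$

Indeed, (17) handles the good $H$, and by (16) the other $H$ cost $O(\ell^{-c}\log^Kn/n)$. If instead $\psi\ge-\log^Kn$, the reverse inequality holds, with $+o(1/n)$.

Integration over $z$ undoes the conditioning on $L=-z$. For the Lipschitz functions of $H$, $z$, and the noise used below, $\langle\psi\rangle$ is therefore, up to $o(1)$, an ordinary mean. In this mean, $H$ has the law underlying $\mathbb E_\partial$, the noise follows the Gaussian model, and $z=-L$. In particular, $\mathbb E\operatorname{tr}[(\Sigma^{-1}\Xi)^2]=r^2-A^2$.

### C. The Common Value of the Two Bounds

Suppose that $F^{-1}(\epsilon)=R+O(\log^Kn/n)$. Insert (4) and (18) into (5) and (6), conditioning on $E_1$ and $E_2$. In (6), take $\kappa_j=F'+o(1)$, and read $\hat J_j$ for $J$ and $\kappa_jg$ for $g$. The term $\kappa_j/n$ cancels $\mathbb EE_2=1$, so both bounds produce

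$$\mathcal E=nF^{-1}(\epsilon)+b_0+\tfrac{r^2}2\log\tfrac n{2\pi e}-\langle J+\log(g+n^{-K_0})\rangle.\tag{19}$$

Theorem 1 makes $\log M$ achievable if it is below $\mathcal E$ by a fixed positive amount for most $\omega$. Theorem 2 gives $\log M\le\mathcal E+o(1)$ for some message. In the converse we may assume $|\log M-nR|\le K\log n$, by passing to a subcode if necessary.

The term $n^{-K_0}$ can be dropped from (19). In the converse, dropping it only increases $\mathcal E$. In the achievability bound, the $\omega$-average of $\langle\cdot\rangle$ gives $S$ a conditional density at most $Kn(g+n^{-K_0})$ on a bounded set. The mean change is then $o(1)$.

Put $\mathcal E_0=nF^{-1}(\epsilon)+\frac12\log(2\pi en)+b_0$. We need two evaluations.

First, $h(\Xi,T)=\frac{r^2+1}2\log(2\pi e)+u_1$. Thus

$$\mathcal E=\mathcal E_0+\mathbb E_\partial u_1+\Big\langle\log\frac{g_P}g-J\Big\rangle+o(1).\tag{20}$$

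Second, let $g=\int\phi(P')g_{P'}\,dP'$ over the rank-$m$ matrices near $P$. Assume that $s_m\ge1/\ell$ and that $\log\phi$ is $\tilde O(1)$-Lipschitz. Integrating (13) over the tangent space shows that $g$ is

$$(1+o(1))\,\phi(P)\,n^{((r-m)^2-1)/2}$$

times the density of $(N_\perp,T)$, where $N_\perp$ is the block of $N$ on $\ker P$. Since $\operatorname{Var}(T|N_\perp)=m$,

$$\mathcal E=\mathcal E_0+\Big\langle\tfrac{d_m}2\log\tfrac n{2\pi e}+\tfrac12\log m-\log\phi-J\Big\rangle+o(1).\tag{21}$$

## Appendix IV: Proof of the CSIRT Part of Theorem 3

### A. Departures from Water-Filling

From now until the end of Appendix V, $\Sigma$, $V$, $z$, and $k$ refer to $P^*$, while $P$ is the matrix actually used. In the layer, $H$ is bounded.

Call $H$ good if $\lambda_{\min\{t,r\}}\ge1/\ell$ and $|\nu\lambda_a-1|\ge1/\ell$ for all $a$. The second condition holds automatically for $a=1$. Its failure for some $a\ge2$ forces $C$ to lie within $K/\ell$ of $\sum_{b<a}\log(\lambda_b/\lambda_a)$. This sum is a function of $\Theta$, and it has a bounded density by the Wishart eigenvalue formula. So the remaining $H$ have conditional probability $O(\ell^{-c})$.

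A matrix $P$ is feasible exactly when it is supported on the range of $H^{\mathsf H}H$ and $\sum P_{aa}/\lambda_a\le\rho$. Its loss $\Delta=n(C(P^*)-C(P))$ satisfies

$$\frac\Delta n=\frac1\nu\Big(\rho-\sum_a\frac{P_{aa}}{\lambda_a}\Big)+\sum_{b>k}\Big(\frac1{\nu\lambda_b}-1\Big)P_{bb}+\Big[\operatorname{tr}\big(\Sigma^{-1}(P-P^*)\big)-C(P)+C(P^*)\Big].$$

The sums run over nonzero eigenvalues. All three terms are nonnegative. The last is at least $c\|P-P^*\|^2$, and equals $\frac12\operatorname{tr}[(\Sigma^{-1}(P-P^*))^2]$ up to third order.

If $H$ is good and $\Delta=\tilde O(1)$, it follows that

$$P=P^*+\delta/\sqrt n+\tilde O(1/n),\qquad\delta\in\mathcal V_H,\quad\delta=\tilde O(1).$$

The Schur complement gives $nP_{bb}\ge\sum_{a\le k}|\delta_{ab}|^2/s_a-\tilde O(n^{-1/2})$ for $b>k$. Hence $\Delta\ge\frac12\mathcal B_H(\delta)-\tilde O(n^{-1/2})$. Conversely, every such $\delta$ is realized with equality, by completing to rank $k$ and rescaling to full power.

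We also have $V(P)=V+2\operatorname{tr}(\Sigma^{-3}\delta)/\sqrt n+\tilde O(1/n)$. By (16), using $P$ instead of $P^*$ subtracts from $\psi$ in (18) the amount

$$\Delta+\frac zV\operatorname{tr}(\Sigma^{-3}\delta)\ge\tfrac12\mathcal B_H(\delta-z\delta_0)-\frac{z^2}Vu_0-o(1)\tag{22}$$

where $\delta_0=-V^{-1}\operatorname{diag}((1+s_a)x_a)_{a\le k}$. Equality holds up to $o(1)$ for the realization just described. Note that $\langle z^2u_0/V\rangle=\mathbb E_\partial u_0+o(1)$.

For every $H$ in the layer and every feasible $P$, we have $|V(P)-V|\le K\sqrt{\Delta/n}$. So (16) shows that the amount subtracted is at least

$$\tfrac12\min\{\Delta,\log^5n\}-K\log^2n.$$

Therefore the $H$ that are not good remain negligible. Good $H$ with $\Delta>\log^5n$ behave as if $\psi\le-\log^4n$.

### B. Proof of (8)

For good $H$, let $\mathsf K_H$ attain $\Gamma_{\rm rt}(H)$, and use $\delta=z\delta_0+\mathsf K_H^{1/2}\omega$. The seed $\omega$ is standard Gaussian, truncated at norm $\ell$. For other $H$, use $P^*$. Take $\chi=1$, so that $J=0$.

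By (13), $g_P/g$ is, up to a factor $1+o(1)$, the likelihood ratio that defines $D(\delta-z\delta_0)$ in (3). In the Gaussian model this ratio is independent of $L$, because $\operatorname{tr}(\Sigma^{-1}\delta)=0$. Equations (20), (22), and the equality case of (3) prove achievability.

The function $g$ has mass $(F'+o(1))/n$. In Theorem 2, use $g/F'$, $\kappa_j=F'$, and $\hat J_j=0$. The same computation applies to an arbitrary $\delta(H)$, now with inequalities in (3) and (22). This proves the converse. ∎

## Appendix V: Proof of the CSIT Part of Theorem 3

### A. Local Coordinates

Let $X_1=\operatorname{tr}(\Sigma^{-1}U)$ and $v_1=\operatorname{Var}X_1$. Decompose $U=U_0+X_1\mathsf e$, with $U_0$ independent of $X_1$. Then $U_0$ is also independent of $L$.

Consider the rank-$k$ matrices with $C=R$ and $s_k\ge1/\ell$. Partition them into the Voronoi patches of a maximal $n^{-2/5}$-separated set. Near a patch center $P_{\rm c}$, projection onto the tangent space defines $\theta\in\mathcal T_0$ with

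$$\sqrt n(P^*-P_{\rm c})=\theta+z\mathsf e+\tilde O(n^{-3/10}).$$

Tile each patch with cubes $\mathcal C$ of side $n^{1/20}$ in $\theta$, and discard those within $n^{1/20}$ of the patch boundary. Extend the remaining cubes over $|z|\le\ell$ and call them *cells*. Normalize volume on $\mathcal T_0$ so that $d\theta\,dz$ is the volume on $\mathcal T$.

A good $H$ must now also have $\theta$ in a cell, at distance at least $n^{1/40}$ from its boundary. We further discard cells in which more than half of the mass violates the eigenvalue conditions of Appendix IV. The conditional probability lost is still $O(\ell^{-c})$.

The matrix $P^*$ determines $\nu=\rho/A$ and the active part of $H^{\mathsf H}H$. The remainder is a block $\Pi$ of $\nu H^{\mathsf H}H$ on $\ker P^*$, with $\Pi\prec I$. Rotate this block to $\ker P_{\rm c}$.

By the Wishart Jacobian, the joint density of $(P^*,\Pi)$ has a logarithm that is $\tilde O(1)$-Lipschitz in $P^*$. Indeed, $f$ is bounded below in the layer, and the active and inactive eigenvalues of $\nu H^{\mathsf H}H$ are separated by at least $s_k$. In particular, the density $\phi$ of $P^*$ is nearly constant on each cell.

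Given the cell and $z$, the law of $(\theta,\Pi)$ is thus within total variation $\tilde O(n^{-2/5})$ of the product law in (7), taken at any point of the cell with $C=R$. Under the eigenvalue conditions, $\mathcal V_H$ and $\mathcal B_H$ vary by the same order. We may therefore transfer strategies between a cell and (7), changing entropies and costs by $o(1)$.

Let $\varphi_U$ be the density of $U$ on $\mathcal T$, and define

$$J_0=\tfrac{d_k}2\log n-\log\phi+\log\varphi_U(U).$$

By (21) and (22), the right-hand side of (9) without $\Gamma_{\rm tx}$ is the value obtained when $J=J_0$ and $\delta=z\delta_0$. It remains to show that the optimal value of

$$\big\langle J_0-J-\tfrac12\mathcal B_H(\delta-z\delta_0)\big\rangle\tag{23}$$

is $\mathbb E_\partial\Gamma_{\rm tx}+o(1)$.

### B. Achievability

Restrict (7) to $\|\delta\|\le K_1$ and to parallelepipeds of diameter at most $K_1$ and inradius at least $1/K_1$. In each cell, take a nearly optimal restricted strategy for a nearly best point of the cell, and extend it periodically. The seed $\omega$ supplies a uniform shift modulo the period.

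The transmitter evaluates the strategy at $(\theta+z\delta_0+\omega,\Pi)$, obtains $\delta'$, and realizes $\delta=z\delta_0+\delta'$ with rank $k$. Outside the cells, or when the eigenvalue conditions fail, it uses $P^*$. For those $H$ we set $\chi=n^{-K}$ with $K$ large, so that they contribute at most $n^{-K_0-1}$ to $g$. Otherwise, $\chi=1$.

Fix $G_{\rm c}\in\mathbb C^{t\times r}$ with $G_{\rm c}^{\mathsf H}G_{\rm c}=P_{\rm c}$, and let $\mathcal DG=G_{\rm c}^{\mathsf H}G+G^{\mathsf H}G_{\rm c}$. By the inverse function theorem, $P$ has a square root $G$ near $G_{\rm c}$ in $G_{\rm c}+(\ker\mathcal D)^\perp$. A unitary rotation of the precoder achieves $BH=G$.

The component of $\hat G-G_{\rm c}$ in $\ker\mathcal D$ is then pure noise. The other component is equivalent, up to $\tilde O(n^{-3/10})$, to $\theta+\delta+z\mathsf e+U$.

Let $\varrho_0$ be the periodic output density of the strategy, normalized to have mean one. It follows that

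$$J\le J_0-\log\varrho_0(\theta+\delta+U_0+\omega)+o(1).$$

For each $\omega$ and $z$, the variable $\theta$ is asymptotically uniform modulo the period. The mean of $\log\varrho_0$ is therefore the log-volume of the period minus the entropy of the output folded into one period. Folding cannot increase entropy, so (23) is at least the average value of the chosen strategies, up to $o(1)$.

Omitting from $\varrho_0$ the $H$ that violate the eigenvalue conditions changes this by $o(1)$. Indeed, their mass is $O(\ell^{-c})$ and $\varrho_0=\tilde O(1)$.

After averaging over $\omega$, the shift $\delta'$ is asymptotically independent of $(\theta,z)$. So $P$ has weighted density at most $(1+o(1))\phi$, and (21) applies as a lower bound. Letting $K_1\to\infty$ and using monotone convergence proves achievability.

### C. Converse

Use $g=\mathbb E[g_{P^*}]/F'$ and $\kappa_j=F'$. Fix a message, that is, an arbitrary map $H\mapsto Z$, and let $\mathsf m$ be the law of $Z$.

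Call $Z$ *heavy* if the ball of radius $\log n$ around it has $\mathsf m$-mass at least $n^{-K_2}$, and *light* otherwise. Call a good $H$ *regular* if $Z$ is heavy and $\Delta\le\log^5n$. We take

$$e^{\hat J}=(1-2/n)e^{J_1}+n^{-1}e^{J_*}+n^{-1}$$

where $J_*=\log[p(y|Z)/\int p(y|Z')\,d\mathsf m]$ and $J_1$ is constructed in Step 2.

*1) Light points:* The Cauchy–Schwarz inequality and the identity $\int\sqrt{p(y|Z)p(y|Z')}\,dy=e^{-\|Z-Z'\|^2/4}$ give

$$\mathbb P[Z\text{ light},\ J_*\le x]^2\le e^x\iint_{Z\text{ light}}e^{-\|Z-Z'\|^2/4}\,d\mathsf m\,d\mathsf m\le e^x\big(n^{-K_2}+e^{-(\log n)^2/4}\big).$$

Since $J_0\le K\log n$, we can choose $K_2$ so that $\hat J\ge J_0+\log n$ at light points, except with probability $O(n^{-2})$. Together with Appendix IV-A, this shows that every good $H$ that is not regular contributes at most $-\log n$ to the integrand of (23).

*2) A posterior for regular points:* Choose a maximal $2\log n$-separated set of *centers* among the regular values of $Z$. There are at most $n^{K_2}$ centers.

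Given a regular $H$, the bound $\|(Z''-Z)^{\mathsf H}W\|\le\log n\,\|Z''-Z\|$ holds overwhelmingly for all centers $Z''$ at once. The center $\hat Z$ nearest to $Y$ is then within $K\log n$ of $Z$, and so identifies the correct cell.

Let $\mathfrak c(Z)=\sqrt n(C(Z^{\mathsf H}Z/n)-R)$, whose Hessian is $O(n^{-1/2})$. With the real inner product $(\cdot,\cdot)$,

$$\hat z=\mathfrak c(\hat Z)+(\nabla\mathfrak c(\hat Z),Y-\hat Z)=z+X_1+\tilde O(n^{-1/2}).$$

Let $\mathsf m_1$ be the conditional law of $Z$ given the cell and $z$, restricted to regular $H$. Let $\alpha$ be its mass, and let $p(\text{cell},z)$ be the joint density of the cell and $z$. For regular $H$ in the cell identified by $\hat Z$, put

$$e^{J_1}=\frac{\varphi(z-\hat z;v_1)}{p(\text{cell},z)}\cdot\frac{p(y|Z)}{\int p(y|Z')\,d\mathsf m_1}$$

with $v_1$ evaluated at $P_{\rm c}$. Put $e^{J_1}=0$ for other $H$. Then $\mathbb Ee^{J_1(H,y)}\le1$ for all $y$.

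Since $p(\text{cell},z)=(1+o(1))\phi\,n^{-d_k/2}\operatorname{vol}\mathcal C$, we have overwhelmingly

$$J_0-J_1=\log\operatorname{vol}\mathcal C+\log\varphi_{U_0}(U_0)+\mathcal F(W)+o(1)\tag{24}$$

where $\varphi_{U_0}$ is the density of $U_0$ and

$$\mathcal F(W)=\log\int e^{2(W,Z'-Z)-\|Z'-Z\|^2}\,d\mathsf m_1(Z').$$

*3) $\mathcal F$ is slow and asymptotically independent of $L$:* Let $\mathcal F_0$ be defined like $\mathcal F$, with the integral restricted to $\|Z'-Z\|\le\log^2n$.

Cover the remaining points by the balls of radius $2\log n$ around the centers. Consider a center at distance $x\ge\frac12\log^2n$ from $Z$. Overwhelmingly, the component of $W$ in its direction is at most $\log n$. On this event, the integral over its ball has mean at most $e^{-cx^2}$, by a Gaussian change of measure.

On the other hand, $Z$ lies in a ball of $\mathsf m_1$-mass at least $n^{-K_2-2}$, except for a set of $H$ of conditional probability $n^{-2}$. That set is negligible below, since $|\mathbb E\mathcal F-\log\alpha|=O(n)$. Outside it, Jensen's inequality gives $\mathcal F_0\ge-K\log^2n$ overwhelmingly. Hence $\mathcal F=\mathcal F_0+O(1/n)$ overwhelmingly, and their means agree up to $o(1)$.

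The function $\mathsf M\mapsto\mathcal F_0(W\mathsf M)$ is convex on the $r\times r$ matrices. By Markov's inequality, it is overwhelmingly at most $K\log^4n$ at the vertices of a fixed cross-polytope centered at $I$. Together with the lower bound at $I$, this makes it $O(\log^4n)$-Lipschitz near $I$. In particular, $\mathcal F_0$ is slow.

Every $Z'$ in the integral satisfies $\mathfrak c(Z')=\mathfrak c(Z)+\tilde O(n^{-1/2})$. Therefore $(\nabla\mathfrak c(Z),Z'-Z)=\tilde O(n^{-1/2})$. Resample the component of $W$ along $\nabla\mathfrak c(Z)$ to obtain $W'$, and put $W^\circ=\sqrt n\,W'(W'^{\mathsf H}W')^{-1/2}$. Overwhelmingly,

$$\mathcal F_0(W)=\mathcal F_0(W^\circ)+\tilde O(n^{-1/2}).$$

Also, $L$ is within $\tilde O(n^{-1/2})$ of a function of the original component and of $W'^{\mathsf H}W'$. That pair is independent of $W^\circ$. Thus

$$\mathbb E[\mathcal F_0\,\mathsf k(L+z)\mid H]=\varphi(z;V)\,\mathbb E[\mathcal F\mid H]+O(n^{-c}).$$

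Finally, with $Z\sim\mathsf m_1/\alpha$,

$$\int\mathbb E\mathcal F\,d\mathsf m_1=\alpha\log\alpha-\alpha I(Z;Z+W).\tag{25}$$

*4) Contraction:* Let $Z,Z'$ be regular points of the cell, with Gram matrices $nP,nP'$. Let $\bar Z$ be their midpoint, so that $\bar Z^{\mathsf H}\bar Z\preceq n(P+P')/2$. For $\mathsf M\in\mathcal T$,

$$\sqrt n\,|\operatorname{tr}\mathsf M(P-P')|\le\frac2{\sqrt n}\|\bar Z\mathsf M\|\,\|Z-Z'\|\le\big(1+\tilde O(n^{-2/5})\big)\sqrt{2\operatorname{Var}\operatorname{tr}(\mathsf MU)}\,\|Z-Z'\|$$

because $\operatorname{Var}\operatorname{tr}(\mathsf MU)=2\operatorname{tr}(\mathsf MP_{\rm c}\mathsf M)$.

Consider the map from $Z$ to the $\mathcal T_0$-component of $\sqrt n(P-P_{\rm c})$. In units in which $W$ and $U_0$ are standard, it is $(1+\tilde O(n^{-2/5}))$-Lipschitz. Its value is $\theta+\delta+\tilde O(n^{-3/10})$.

Applying a contraction $\mathsf t$ to the input of a standard Gaussian channel does not increase mutual information [10]. To verify this, observe $\sqrt x\,X$ and $\sqrt{1-x}\,\mathsf t(X)$ in independent noises. By [15], the $x$-derivative of the information is

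$$\tfrac14\mathbb E\big[\|X-X'\|^2-\|\mathsf t(X)-\mathsf t(X')\|^2\big]\ge0$$

where $X,X'$ are independent posterior samples.

Rescaling our map to a contraction, and removing the error term, moves its values by $\tilde O(n^{-3/10})$. These values have size $\tilde O(n^{1/10})$. By the Wasserstein continuity of Gaussian-smoothed entropy [16], the entropy changes by $o(1)$. Hence

$$I(Z;Z+W)\ge h_1-h(U_0)-o(1)\tag{26}$$

where $h_1$ is the entropy of $\theta+\delta+U_0$ given the cell, $z$, and regularity.

*5) Conclusion:* Let $\bar{\mathcal B}$ be the corresponding conditional mean of $\mathcal B_H(\delta-z\delta_0)$. By (24)–(26), the regular $H$ contribute to (23), given the cell and $z$, at most

$$\alpha\big(\log\operatorname{vol}\mathcal C-h_1-\tfrac12\bar{\mathcal B}\big)+\alpha\log\alpha+o(1).\tag{27}$$

Extend $\delta-z\delta_0$ by zero to the other $H$. This gives a strategy for (7), whose output entropy is at most

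$$\alpha h_1+(1-\alpha)\log\operatorname{vol}\mathcal C-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)+o(1).$$

Thus (27) is at most $\Gamma_{\rm tx}-(1-\alpha)\log(1-\alpha)+o(1)$, at any point of the cell with $C=R$.

By Step 1, the other $H$ contribute at most $-(1-\alpha)\log n$, apart from the negligible set that is not good. Since $-x\log x-x\log n\le1/n$, averaging over cells and $z$ bounds (23) by $\mathbb E_\partial\Gamma_{\rm tx}+o(1)$. ∎

## Appendix VI: Proof of Theorem 4

Consider rank-$k$ covariances whose nonzero eigenvalues lie in $[c,\rho]$. On bounded sets, $f_Q$ is uniformly Lipschitz and bounded above and below. The density $\phi_Q(P)$ is the average of $f_Q$ over the square roots of $P$, times a fixed product of powers of $s_1,\dots,s_m$.

Consequently, the objective in (10) is weakly continuous in $\varpi$. On any compact set of such covariances, a maximizer with value $\Psi$ satisfies the usual conditions for capacity with a cost (cf. [17, Th. 4.5.1]):

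$$b_0(Q)+b_1(Q)+D(\mu_Q\|\mu_\varpi)\le\Psi,\quad\text{with equality }\varpi\text{-a.s.}\tag{28}$$

Here $\mu_\varpi=\int\mu_Q\,d\varpi$.

*1) Achievability:* Take $\omega=Q\sim\varpi$ and $\chi=1/F_Q'$. Call $H$ good if $\|H\|\le\ell$ and $s_m\ge1/\ell$. Let $W_1$ denote the noise in the $k$ active rows. For good $H$,

$$J=kr\log(n/\pi)-\|W_1\|^2-\log f_Q(G)+\log F_Q'+o(1).$$

Equation (21) applies with $\phi=\int\phi_Q/F_Q'\,d\varpi$. On $\{C=R\}$, we have $\phi_Q/(F_Q'\phi)=d\mu_Q/d\mu_\varpi$. Since $2kr-d_m=d$,

$$\mathcal E=\mathcal E_0-\tfrac d2\log\tfrac n{2\pi e}+b_1(Q)+D(\mu_Q\|\mu_\varpi)+o(1).\tag{29}$$

Now (28) proves achievability.

*2) Setup for the converse:* Let $Q=X^{\mathsf H}X/n$ have eigenvalues $q_1\ge q_2\ge\cdots$. Take $\kappa_j=F_Q'$ if $\operatorname{tr}Q\ge\rho/2$.

If $F_Q(R)>\epsilon+\log^5n/n$, take $\hat J_j=0$. Then (18) shows that (6) fails. So we need only consider $Q$ with $R(Q)=R-O(\log^5n/n)$. Such $Q$ approach the set of maximizers, and hence $q_k\ge c$.

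Let $k'\ge k$ be the number of $q_i$ exceeding $n^{-3/4}$. Let $G'$ consist of the first $k'$ rows of $G$ in the eigenbasis of $Q$, and let $f'$ be its density. Use

$$\hat J=k'r\log(n/\pi)-n\|\hat G'-G'\|^2-\log f'(G')$$

where $\hat G'$ consists of the corresponding rows of $\hat G$. Then $\mathbb Ee^{\hat J(H,y)}=1$ for every $y$. Define good $H$ as in Step 1, using the rank-$k$ truncation $Q'$ of $Q$.

*3) The case $k'=k$:* We have $|C_Q-C_{Q'}|\le\|H\|^2\|Q-Q'\|$. So $Q'$ belongs to the set $\mathcal Q_n$ of admissible rank-$k$ covariances with $R(Q')\ge R-n^{-1/2}$. For large $n$, these sets are compact and decrease to $\mathcal Q_*$.

Take $g$ as in Step 1, for a maximizer $\varpi$ on $\mathcal Q_n$. For good $H$, truncation changes $P$ by $\tilde O(n^{-3/4})$. Thus (29) holds with $Q'$ in its last two terms. Apply (28) on $\mathcal Q_n$ and use $R(Q)\le R$. By continuity, the maxima over $\mathcal Q_n$ converge to the maximum over $\mathcal Q_*$. This gives the upper bound in (10).

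*4) The case $k'>k$:* Since $f'\le K\prod_{i\le k'}q_i^{-r}$,

$$\hat J\ge r\sum_{i\le k'}\log(nq_i)-\|W_1\|^2-K.$$

For good $H$, the matrix $S$ overwhelmingly lies in a set that depends only on $k'$ and the dyadic scales of $q_{k+1},\dots,q_{k'}$. This set is covered by

$$\tilde O\Big(n^{(d_m-1)/2}\prod_{k<i\le k'}(1+\sqrt n\,q_i)^{2r-1}\Big)$$

balls of radius $n^{-1/2}$. Indeed, row $i$ contributes a rank-one matrix of norm $\tilde O(q_i)$. The first $k$ rows contribute a rank-$m$ matrix, whose scale is fixed to within $\tilde O(n^{-1/2})$ by the layer condition once its direction and the other rows are given.

For each of the $O(\log^tn)$ choices of scales, add to $g$ the uniform density on this set, with mass $1/(n\ell)$. The total mass added is $o(1/n)$. Since $1+\sqrt n\,q_i\le K\sqrt{nq_i}$ and $nq_i>n^{1/4}$, equation (19) gives

$$\mathcal E\le nR+\Big(\frac{1-d}2-\frac18+o(1)\Big)\log n.$$

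This is smaller than the right-hand side of (10). ∎

## Appendix VII: Proof of Theorem 5 and Corollary 6

*1) Theorem 5:* Call every $H$ in the layer good. The normalizing constant $\zeta_Q$ of $\mu_Q$ equals $(F_Q'+o(1))/n$. For fixed $n$, the objective in (11) is weakly continuous. A maximizer $\varpi$ with value $\Psi$ satisfies

$$nR(Q)+b(Q)+D(\mu_Q\|\mu_\varpi)\le\Psi,\quad\text{with equality }\varpi\text{-a.s.}\tag{30}$$

Compare $\mu_Q$ with the product of $f$ and a fixed density for $S$ having polynomial tails. Since $g_P\le n^K$, this gives $I(Q;H,S)=O(\log n)$. Hence $\Psi=nR+O(\log n)$, and $R-R(Q)\le\log^2n/n$ with $\varpi$-probability $1-o(1)$.

Take $\omega=Q\sim\varpi$ and $\chi=1/(n\zeta_Q)$. Then $g$ has mass $1/n$, and

$$\log(g_P/g)-J=\log(d\mu_Q/d\mu_\varpi).$$

The function $\log(g+n^{-K_0})$ is $\tilde O(1)$-Lipschitz in $\Xi$, because $g$ is a Gaussian mixture. So it is slow, and $\langle\cdot\rangle$ may be replaced by integration against $\mu_Q$ over the layer.

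The complement of the layer has $\mu_Q$-mass smaller than every power of $1/n$. Its contribution to $D(\mu_Q\|\mu_\varpi)$ is at least $-o(1)$, by the log-sum inequality. It is at most $o(1)$ in $\varpi$-mean, by the comparison above. Equations (20) and (30) now prove achievability.

For the converse, use the same $g$, with $\hat J_j=0$ and $\kappa_j=n\zeta_Q$ when $\operatorname{tr}Q\ge\rho/2$. As in Appendix VI, only $Q$ with $R(Q)=R-O(\log^5n/n)$ can satisfy (6). For these, (20) and (30) give $\log M\le\frac12\log(2\pi en)+\Psi+o(1)$.

*2) Corollary 6:* By the radial representation in Appendix III-B, $R(\cdot)$ is smooth near $Q^*$. It is also strictly increasing in the power. Every $Q$ just considered therefore has the form

$$Q=Q^*+\mathsf D/\sqrt n+\tilde O(1/n),\qquad\operatorname{tr}\mathsf D=0,\quad\|\mathsf D\|=O(\log^3n).$$

Moreover, $n(R-R(Q))\ge\frac12\mathcal B(\mathsf D)-o(1)$, with equality up to $o(1)$ at full power.

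Repeat Step 1, taking $\varpi$ to be the law of $Q^*+\mathsf D'/\sqrt n$. Here $\mathsf D'\sim\mathcal N(0,\mathsf K)$ is truncated at norm $n^{1/20}$, and $\mathsf K$ attains $\Gamma(\mathcal J,\mathcal B)$. Require also $\|H\|\le\ell$ for good $H$.

By (13), $d\mu_Q/d\mu_\varpi$ equals, up to a factor $1+o(1)$, the likelihood ratio of the Gaussian channel $\mathsf D\mapsto(H^{\mathsf H}\mathsf DH+\Xi,T)$. Its logarithm has mean $D(\mathsf D)+o(1)$ under $\langle\cdot\rangle$. Using (3) in place of (30) proves (12). ∎
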